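\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Fix{\mathrm{Fix}}
\def\BP{\mathbb{P}_{\mathrm{Berk}}^1}

\begin{document}

\title[$S$-integral preperiodic points for rational semigroups]{Exceptional points and $S$-integral preperiodic points for rational semigroups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Young's generalisation of Ih's conjecture to finitely generated semigroups of rational maps, and identify the obstruction. To every such semigroup we attach an explicit finite set $\cE$. We show that, for a non-preperiodic point $\beta$, the $S$-integral periodic points with large Galois orbits are finite in number for every $S$ if and only if $\beta\notin\cE$. No local condition is imposed on $\beta$. We also determine exactly when periodic points equidistribute against a logarithmic singularity at $\beta$, extending a theorem of Szpiro and Tucker. For polynomial semigroups we settle the integrality problem for complete sets of preperiodic points, with arbitrary period and preperiod.
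\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, and a finite set $S$ of its places which includes the archimedean ones. A point $\alpha\in\P^1(\overline K)$ is \emph{$S$-integral relative to} $\beta\in\P^1(\overline K)$ if, at each place outside $S$, the reductions of the conjugates of $\alpha$ differ from those of the conjugates of $\beta$. A set or divisor is $S$-integral if all of its points are. The basic question on the integrality of preperiodic points is the following.

\begin{conjecture}[Ih]\label{conj:Ih}
Let $f\in K(z)$ have degree at least $2$. If $\beta$ is not preperiodic for $f$, then the set of preperiodic points of $f$ which are $S$-integral relative to $\beta$ is finite.
\end{conjecture}

This is known for power maps and Latt\`es maps by Baker, Ih and Rumely \cite{BIR} (with uniform bounds due to Yap \cite{Yap}), for Chebyshev maps by Ih and Tucker \cite{IT}, and for totally Fatou points $\beta$ by Petsche \cite{P}. For arbitrary $f$ and $\beta$, Szpiro and Tucker \cite{ST} computed the limiting average of $\log|z-\beta|_v$ over all fixed points of $f^n$. Together with equidistribution, their theorem handles those periodic points whose Galois orbits fill a positive proportion of the fixed points of an iterate.

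Now let $f_1,\ldots,f_s\in K(z)$ have degree at least $2$, let $\cG=\langle f_1,\ldots,f_s\rangle$ be the semigroup they generate under composition, and put $\cG^1=\cG\cup\{\mathrm{id}\}$. The \emph{forward orbit} of a point or set $X$ is $\cO_\cG(X)=\bigcup_{u\in\cG^1}u(X)$. For $g\in\cG$ and $u\in\cG^1$, let $Z(g,u)$ be the divisor of solutions in $\P^1(\overline K)$ of
$$
g(u(\alpha))=u(\alpha),
$$
and let $\Fix(g)=Z(g,\mathrm{id})$. A point is \emph{preperiodic} for $\cG$ if it lies in some $Z(g,u)$, and \emph{periodic} if it lies in some $\Fix(g)$. Young \cite[Conjecture~1.4]{Y} proposed the following.

\begin{conjecture}[Young]\label{conj:Young}
If $\beta$ is not preperiodic for $\cG$, then the set of preperiodic points of $\cG$ which are $S$-integral relative to $\beta$ is finite.
\end{conjecture}

Young proved this for semigroups of monomials \cite[Theorem~1.5]{Y}, and for general semigroups under local conditions on $\beta$ \cite{YT}. However, it can fail for two quadratic polynomials.

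\begin{theorem}\label{thm:counter}
Conjecture~\ref{conj:Young} is false for $K=\Q$, $\cG=\langle z^2,z^2+2\rangle$, $\beta=2$ and $S=\{2,\infty\}$.
\end{theorem}

\begin{proof}
Both generators strictly increase every real number $z\geq2$, so $2$ is not preperiodic. For $N=2^n$ with $n\geq1$, the map $z^N+2$ lies in $\cG$. Each of its finite fixed points $\alpha$ is an algebraic integer dividing $2$, so $\alpha-2=\alpha^N$ is a unit outside $S$. A finite fixed point common to two values of $N$ would satisfy $|\alpha|=|\alpha-2|=1$, so would equal $1$, which is not fixed. Hence there are infinitely many such $\alpha$.
\end{proof}

A similar example has $S=\{\infty\}$. Baker, Ih and Rumely \cite{BIR} used the roots of $z^{2^n}(z-2)-1$ to show that their theorem does not extend to points of small height. These roots are in fact periodic for $\langle z^2,2+z^{-2}\rangle$, while $2$ is not preperiodic, as both generators at least double the height on $\P^1(\Q)$.

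The purpose of this paper is to determine how far this failure extends. We define the \emph{exceptional set} of $\cG$ by
$$
\cE(\cG)=\{x\in\P^1(\overline K): |g^{-1}(x)|\leq2\text{ for infinitely many }g\in\cG\}.
$$
It is finite, and it is empty unless some generator has a totally ramified point (see Lemma~\ref{lem:E}). For a single map or a semigroup of monomials it consists of periodic points, and so plays no role. For the semigroup of Theorem~\ref{thm:counter} it is $\{0,2,\infty\}$.

Our main result shows that, for periodic points with large Galois orbits, this finite set is the only obstruction. After enlarging $K$, we may suppose that $\beta$ is $K$-rational. For $\delta>0$, call $\alpha$ a \emph{$\delta$-large} periodic point if $\alpha\in\Fix(g)$ for some $g\in\cG$ with
$$
[K(\alpha):K]\geq\delta\deg g.
$$

\begin{theorem}\label{thm:main}
Let $\cG$ be any semigroup as above, and suppose $\beta\in\P^1(K)$ is not preperiodic for $\cG$.
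\begin{enumerate}
\item[(a)] If $\beta\notin\cE(\cG)$, then for every $S$ and every $\delta>0$, only finitely many $\delta$-large periodic points are $S$-integral relative to $\beta$.
\item[(b)] If $\beta\in\cE(\cG)$, then for some $S$ and some $\delta>0$, infinitely many $\delta$-large periodic points are $S$-integral relative to $\beta$.
\item[(c)] If $\cO_\cG(\beta)$ meets $\cE(\cG)$, then Conjecture~\ref{conj:Young} fails at $\beta$ for some $S$.
\end{enumerate}
\end{theorem}

The results of \cite{BIR,P,Y} are obtained by proving equidistribution against a logarithmic singularity at $\beta$. We determine exactly when this holds for the divisors $\Fix(g)$, which extends the theorem of Szpiro and Tucker to semigroups. Let $\Gamma_{g,v}$ be the Arakelov--Green function of $g$ at a place $v$, normalised to have integral zero against the equilibrium measure (see \S\ref{subsec:Green}).

\begin{theorem}\label{thm:log}
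Suppose $\beta\in\P^1(K)$ is not preperiodic for $\cG$. Then
$$
\lim_{\substack{g\in\cG\\ \deg g\to\infty}}\frac{1}{\deg g}\sum_{\alpha\in\Fix(g)}\Gamma_{g,v}(\alpha,\beta)=0\quad\text{for every place $v$ of $K$}
$$
if and only if $\beta\notin\cO_\cG(\cE(\cG))$.
\end{theorem}

The two exceptional sets are different. For $\langle z^2,z^2+2\rangle$, logarithmic equidistribution fails at each of the infinitely many points $4,6,16,18,\ldots$ in the orbit of $2$, and yet Theorem~\ref{thm:main}(a) applies to all of them.

For polynomials we can also allow arbitrary preperiods, provided that each divisor $Z(g,u)$ is considered as a whole. Here we obtain uniformity in $\beta$.

\begin{theorem}\label{thm:poly}
Suppose that $f_1,\ldots,f_s$ are polynomials.
\begin{enumerate}
\item[(a)] There is a constant $N$, depending only on $\cG$, $K$ and $S$, with the following property. If $\beta\in K\setminus\cE(\cG)$ is not preperiodic and $\Fix(g)$ is $S$-integral relative to $\beta$, then $\deg g\leq N$.
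\item[(b)] Suppose $\beta\in K$ is not preperiodic. The union of those $Z(g,u)$ which are $S$-integral relative to $\beta$ is finite for every $S$ if and only if $\cO_\cG(\beta)\cap\cE(\cG)=\emptyset$.
\end{enumerate}
\end{theorem}

Part (b) concerns the integrality of two points of an orbit relative to each other. For a single map this was treated by Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ}, using the many components of the curve $f^k(x)=f^k(y)$. Their argument is not available when the two points are reached by different generators.

These results suggest the following correction to Conjecture~\ref{conj:Young}.

\begin{conjecture}\label{conj:new}
Suppose $\beta$ is not preperiodic for $\cG$. If $\beta\notin\cE(\cG)$, then only finitely many periodic points are $S$-integral relative to $\beta$. If $\cO_\cG(\beta)\cap\cO_\cG(\cE(\cG))=\emptyset$, then the same holds for preperiodic points.
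\end{conjecture}

The last hypothesis cannot be weakened to $\cO_\cG(\beta)\cap\cE(\cG)=\emptyset$. Indeed, the negatives of the points in Theorem~\ref{thm:counter} are preperiodic, and are $S$-integral relative to $-2$. Conjecture~\ref{conj:new} contains Conjecture~\ref{conj:Ih}, which we do not prove. In particular, removing the word ``$\delta$-large'' from Theorem~\ref{thm:main}(a) would settle Ih's conjecture for periodic points. Our finiteness results rely on Roth's theorem, and are not effective.

The proof of Theorem~\ref{thm:main} starts from the product formula, as in \cite{BIR,P,Y}. It then applies Roth's theorem to iterated preimages, following Silverman \cite{Si} and Szpiro--Tucker \cite{ST}. That step requires the ramification above $\beta$ to be small compared with the degree, which earlier work on semigroup orbits ensures by extra hypotheses (see \cite{Si,Mel}). By Theorem~\ref{thm:log}, this strategy really does break down on $\cO_\cG(\cE(\cG))$. To get around this, we move each periodic point backwards along its own cycle. This preserves its field of definition, and makes it integral relative to \emph{every} corresponding preimage of $\beta$. At most two of these preimages have too much ramification above them, so we can conclude as soon as there are three.

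Section~\ref{sec:prelim} collects background on reduction, heights, Roth's theorem and Green functions. In Section~\ref{sec:exc} we describe the exceptional set. Section~\ref{sec:dist} gives bounds on distances at non-exceptional and exceptional points, and Section~\ref{sec:sums} estimates sums of Green functions over preperiodic points. Theorems~\ref{thm:main} and~\ref{thm:log} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelim}

Let $M_K$ be the set of places of $K$. For $v\in M_K$, let $|\cdot|_v$ extend the standard absolute value of $\Q$ to $\C_v$, the completion of an algebraic closure of $K_v$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. We fix embeddings $\overline K\hookrightarrow\C_v$. Sums over divisors are taken with multiplicity. When the divisor is Galois-stable, they do not depend on these embeddings.

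For $X,Y\in\C_v^2$, put $\|X\|_v=\max(|X_1|_v,|X_2|_v)$ and $X\wedge Y=X_1Y_2-X_2Y_1$. If $X,Y$ represent $x,y\in\P^1(\C_v)$, set
$$
\lambda_v(x,y)=-\log\frac{|X\wedge Y|_v}{\|X\|_v\|Y\|_v}\geq-\log2 .
$$
At a finite place, $\lambda_v(x,y)=0$ exactly when $x$ and $y$ have different reductions. Let $h$ be the absolute logarithmic height. If $Z$ is a Galois-stable effective divisor and $y\in\P^1(K)$ is not in $Z$, the product formula gives
\begin{equation}\label{eq:prod}
\sum_{v\in M_K}n_v\sum_{\alpha\in Z}\lambda_v(\alpha,y)=\sum_{\alpha\in Z}\big(h(\alpha)+h(y)\big).
\end{equation}
For a fixed non-constant rational map $q$ and a fixed point $x$ of the line, we have
\begin{equation}\label{eq:funct}
\lambda_v(q(t),x)=\sum_{z\in q^{-1}(x)}e_q(z)\lambda_v(t,z)+O(1),
\end{equation}
where $e_q(z)$ is the ramification index of $q$ at $z$.

\subsection{Words and reduction}

A word $(i_1,\ldots,i_n)$ represents the map $g=f_{i_n}\circ\cdots\circ f_{i_1}$. Whenever we consider an element of $\cG$, we choose a word representing it. Put $d=\max_i\deg f_i$. Since $2^n\leq\deg g\leq d^n$, only finitely many words have degree below a given bound.

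A sequence of generators will be read in one of two directions. A \emph{forward sequence} $\bm f=(f_{i_k})_{k\geq1}$ has \emph{initial segments} $f_{i_k}\circ\cdots\circ f_{i_1}$, while a \emph{backward sequence} $\bm b=(f_{j_k})_{k\geq1}$ has \emph{final segments}
$$
q_k=f_{j_1}\circ\cdots\circ f_{j_k}.
$$
In both cases $k=0$ gives the identity. A sequence of words \emph{begins with} $\bm f$ if, for each $k$, all but finitely many of them start with $(i_1,\ldots,i_k)$. It \emph{ends with} $\bm b$ if, for each $k$, all but finitely many of them finish with $(j_k,\ldots,j_1)$. By a diagonal argument, any sequence of words with degree tending to infinity has a subsequence which begins with some $\bm f$ and ends with some $\bm b$.

Fix homogeneous lifts $F_i$ of the $f_i$ over $K$, and let $F_g$ be the composite lift attached to the word for $g$. Let $S_\cG$ be a finite set of places, containing the archimedean ones, outside of which each $F_i$ has integral coefficients and unit resultant. Outside $S_\cG$, every element of $\cG$ has good reduction.

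\begin{lemma}\label{lem:red}
Suppose $S\supset S_\cG$, and let $g\in\cG$, $u\in\cG^1$ and $y\in\P^1(K)$.
\begin{enumerate}
\item[(a)] For a finite Galois-stable set $\Delta$, the point $u(y)$ is $S$-integral relative to $\Delta$ if and only if $y$ is $S$-integral relative to $u^{-1}(\Delta)$.
\item[(b)] $Z(g,u)$ is $S$-integral relative to $y$ if and only if $g(u(y))$ is $S$-integral relative to $u(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\notin S$. If a binary form has $v$-integral coefficients and non-zero reduction, then its zeros reduce precisely to the zeros of its reduction. For (a), apply this to $F_u\wedge X$, where $X$ represents a point of $\Delta$ and $\|X\|_v=1$. For (b), apply it to $F_{g\circ u}\wedge F_u$. This has non-zero reduction because the reductions of $g\circ u$ and $u$ have different degrees.
\end{proof}

\subsection{Heights}

Telescoping the estimates $h(f_i(x))=(\deg f_i)h(x)+O(1)$ gives a constant $c=c(\cG)\geq0$ such that
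\begin{equation}\label{eq:ht}
\left|\frac{h(g(x))}{\deg g}-h(x)\right|\leq c\qquad(g\in\cG^1,\ x\in\P^1(\overline K)).
\end{equation}
Kawaguchi's canonical height \cite{K} for a forward sequence $\bm f$ is the limit $\hat h_{\bm f}(x)$ of $h(p(x))/\deg p$ over the initial segments $p$ of $\bm f$. For each such $p$,
\begin{equation}\label{eq:canht}
\left|\hat h_{\bm f}(x)-\frac{h(p(x))}{\deg p}\right|\leq\frac{c}{\deg p}.
\end{equation}
A preperiodic point has canonical height zero for some sequence, so its height is at most $c$. The next lemma is a form of \cite[Lemma~2.2]{Y}.

\begin{lemma}\label{lem:growth}
If $\beta\in\P^1(K)$ is not preperiodic, then there is $c_1>0$ such that $h(g(\beta))\geq c_1\deg g$ for all but finitely many $g\in\cG$. In particular, $\hat h_{\bm f}(\beta)\geq c_1$ for every $\bm f$.
\end{lemma}

\begin{proof}
Let $m$ be the number of points of $\P^1(K)$ with height at most $c+1$. The images of $\beta$ under the initial segments of a word are distinct. Hence any word of length at least $m$ has an initial segment $p$, of length at most $m$, with $h(p(\beta))>c+1$. By \eqref{eq:ht}, $h(g(\beta))\geq\deg g/\deg p\geq d^{-m}\deg g$.
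\end{proof}

\subsection{Roth's theorem}

We use Roth's theorem in the following form (see \cite[Chapter~6]{BG}).

\begin{theorem}\label{thm:Roth}
Let $\Delta\subset\P^1(\overline K)$ be a finite Galois-stable set, $S$ any finite set of places, and $\varepsilon>0$. Then for $t\in\P^1(K)\setminus\Delta$,
$$
\sum_{v\in S}n_v\sum_{z\in\Delta}\lambda_v(t,z)\leq(2+\varepsilon)h(t)+O(1).
$$
\end{theorem}

With \eqref{eq:prod}, this gives Siegel's theorem: if $|\Delta|\geq3$, then only finitely many $t\in\P^1(K)$ are $S$-integral relative to $\Delta$.

\subsection{Green functions and equidistribution}\label{subsec:Green}

For potential theory on the Berkovich line $\BP(\C_v)$ we refer to \cite{BR,FRL}. Given a forward sequence $\bm f$, let $H_{\bm f,v}(X)$ be the limit of $\log\|F_p(X)\|_v/\deg p$ over its initial segments $p$. Telescoping again gives $c_v=c_v(\cG)$ with
\begin{equation}\label{eq:H}
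\left|H_{\bm f,v}(X)-\frac{\log\|F_p(X)\|_v}{\deg p}\right|\leq\frac{c_v}{\deg p}.
\end{equation}
The function $\phi_{\bm f,v}(x)=H_{\bm f,v}(X)-\log\|X\|_v$ extends continuously to $\BP(\C_v)$, and is a potential for the equilibrium measure $\rho_{\bm f,v}$ of $\bm f$. The $\rho_{\bm f,v}$ form an adelic measure whose height is $\hat h_{\bm f}$ \cite[Proposition~3.3]{Y}. The associated Arakelov--Green function is
$$
\Gamma_{\bm f,v}(x,y)=\lambda_v(x,y)+\phi_{\bm f,v}(x)+\phi_{\bm f,v}(y)-r_{\bm f,v},
$$
where the constant $r_{\bm f,v}$ is chosen so that
\begin{equation}\label{eq:zero}
\int\Gamma_{\bm f,v}(x,y)\,d\rho_{\bm f,v}(x)=0\quad\text{for all }y.
\end{equation}
This function is symmetric and bounded below. For $y\in\P^1(\C_v)$, the map $x\mapsto\Gamma_{\bm f,v}(x,y)$ is continuous from $\BP(\C_v)$ to $\R\cup\{+\infty\}$. For $v\notin S_\cG$ we have $\Gamma_{\bm f,v}=\lambda_v$. If $\bm f$ repeats a word for $g$, then $\Gamma_{\bm f,v}$ is the usual Green function $\Gamma_{g,v}$ of the map $g$.

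If $\bm f$ and $\bm f'$ share an initial segment $p$, then $|\phi_{\bm f,v}-\phi_{\bm f',v}|\leq2c_v/\deg p$. Integrating $\Gamma_{\bm f,v}-\Gamma_{\bm f',v}$ against $\rho_{\bm f,v}\otimes\rho_{\bm f',v}$ gives $|r_{\bm f,v}-r_{\bm f',v}|\leq4c_v/\deg p$, and so
\begin{equation}\label{eq:cont}
|\Gamma_{\bm f,v}-\Gamma_{\bm f',v}|\leq 8c_v/\deg p.
\end{equation}
We have $\sum_vn_vr_{\bm f,v}=0$. For periodic sequences this is the product formula for the resultant \cite[Chapter~10]{BR}, and the general case follows by the continuity just noted. Thus \eqref{eq:prod} becomes
\begin{equation}\label{eq:prodG}
\sum_{v\in M_K}n_v\sum_{\alpha\in Z}\Gamma_{\bm f,v}(\alpha,y)=\sum_{\alpha\in Z}\big(\hat h_{\bm f}(\alpha)+\hat h_{\bm f}(y)\big).
\end{equation}

Finally, we recall the equidistribution theorem for adelic measures \cite[Th\'eor\`eme~2]{FRL}.

\begin{theorem}\label{thm:equi}
Let $A_n$ be the Galois orbit of $\alpha_n\in\P^1(\overline K)$. If $|A_n|\to\infty$ and $\hat h_{\bm f}(\alpha_n)\to0$, then for every $v$ the uniform probability measures on $A_n$ converge weakly to $\rho_{\bm f,v}$.
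\end{theorem}

\section{Structure of the exceptional set}\label{sec:exc}

By the Riemann--Hurwitz formula, a map of degree at least $2$ is totally ramified at no more than two points. We call $a$ \emph{totally invariant} under $\psi$ if $\psi^{-1}(a)=\{a\}$.

\begin{lemma}\label{lem:E}
The set $\cE(\cG)$ is finite. A point $x$ lies in $\cE(\cG)$ if and only if there are $q\in\cG^1$ and $\psi\in\cG$ such that every point of $q^{-1}(x)$ is totally invariant under $\psi$.
\end{lemma}

\begin{proof}
A point $x\in\cE(\cG)$ has at most two preimages under some word of length two. That word has degree at least $4$, so $x$ is one of its critical values. This proves finiteness.

If $q$ and $\psi$ are as stated, then $(q\circ\psi^n)^{-1}(x)=q^{-1}(x)$ has at most two elements for all $n$, so $x\in\cE(\cG)$.

Conversely, let $x\in\cE(\cG)$. If $x$ has at most two preimages under a word, then the same is true under each of its final segments. So there is a backward sequence for which every $A_k=q_k^{-1}(x)$ has at most two points. As $A_k=f_{j_k}^{-1}(A_{k-1})$, the size of $A_k$ is non-decreasing, and hence eventually constant. For large $k$, therefore, $A_k$ consists of totally ramified points of $f_{j_k}$. There are finitely many such sets, so $A_k=A_l$ for some $k<l$. The map $\psi_0=f_{j_{k+1}}\circ\cdots\circ f_{j_l}$ satisfies $\psi_0^{-1}(A_k)=A_k$, and we take $q=q_k$ and $\psi=\psi_0^2$.
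\end{proof}

Given a backward sequence $\bm b$ and a point $x$, put
$$
\theta_k(x)=\max_{z\in q_k^{-1}(x)}\frac{e_{q_k}(z)}{\deg q_k}.
$$
Ramification indices are multiplicative, so $\theta_k(x)$ is non-increasing in $k$. We call $x$ \emph{singular} for $\bm b$ if $\lim_k\theta_k(x)>0$.

\begin{lemma}\label{lem:sing}
A backward sequence has at most two singular points, and they lie in $\cO_\cG(\cE(\cG))$.
\end{lemma}

\begin{proof}
Suppose $\theta_k(x)\geq\eta>0$ for all $k$. The pairs $(k,z)$ with $z\in q_k^{-1}(x)$ and $e_{q_k}(z)\geq\eta\deg q_k$ form an infinite, finitely branching tree. By K\"onig's lemma there are points $x_0=x,x_1,x_2,\ldots$ with $f_{j_k}(x_k)=x_{k-1}$ and
$$
\prod_{k\geq1}\frac{e_{f_{j_k}}(x_k)}{\deg f_{j_k}}\geq\eta .
$$
Each factor is either $1$ or at most $1-1/d$. Hence $f_{j_k}$ is totally ramified at $x_k$ for all large $k$.

Chains starting from distinct points are distinct at every level. Three singular points would therefore give a generator with three totally ramified points, which is impossible. Moreover $x_k=x_l$ for some large $k<l$, and then $x_k$ is totally invariant under $f_{j_{k+1}}\circ\cdots\circ f_{j_l}$. So $x_k\in\cE(\cG)$, and $x=q_k(x_k)$.
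\end{proof}

We also need to know that $\Fix(g)$ is not concentrated at a few points.

\begin{lemma}\label{lem:mult}
For $g\in\cG$, every point has multiplicity at most $1+2d\log_2\deg g$ in $\Fix(g)$.
\end{lemma}

\begin{proof}
We work over $\C$. A fixed point of multiplicity $m\geq2$ has $m-1$ immediate parabolic basins. These are disjoint and forward invariant, and each contains a critical point \cite[\S10]{Mil}. Hence $g$ has at least $m-1$ critical values. On the other hand, by the chain rule a word of length $n$ has at most $n(2d-2)$ critical values, and $n\leq\log_2\deg g$.
\end{proof}

\section{Bounds on distances}\label{sec:dist}

We first show that an orbit cannot come very close to a non-singular point. The argument follows \cite{Si,ST}.

\begin{prop}\label{prop:far}
Let $(g_n)$ be a sequence in $\cG$ which ends with $\bm b$. Let $x,y\in\P^1(K)$, and suppose that $x$ is not singular for $\bm b$ and that $g_n(y)\neq x$ for all $n$. Then for every $v\in M_K$,
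$$
\lambda_v(g_n(y),x)=o(\deg g_n).
$$
\end{prop}

\begin{proof}
Fix $k$. For large $n$ we can write $g_n=q_k\circ p_n$, and $t_n=p_n(y)$ lies in $\P^1(K)\setminus q_k^{-1}(x)$. Since $\lambda_v$ is bounded below, \eqref{eq:funct} and Theorem~\ref{thm:Roth} give
\begin{align*}
\lambda_v(g_n(y),x)&\leq\theta_k(x)\deg q_k\sum_{z\in q_k^{-1}(x)}\lambda_v(t_n,z)+O_k(1)\\
&\leq\frac{3}{n_v}\theta_k(x)(\deg q_k)h(t_n)+O_k(1).
\end{align*}
By \eqref{eq:ht}, $(\deg q_k)h(t_n)\leq(h(y)+c)\deg g_n$. Dividing by $\deg g_n$, and letting first $n$ and then $k$ tend to infinity, gives the result.
\end{proof}

By Lemma~\ref{lem:E}, each point of $\cO_\cG(\cE(\cG))$ is the image of a totally invariant point. Such images are extremely well approximated by periodic points.

\begin{prop}\label{prop:near}
Suppose that $\beta\in\P^1(K)$ is not preperiodic, and that $\beta=q(a)$, where $q\in\cG^1$ and $a$ is totally invariant under $\psi\in\cG$. Put $g_n=q\circ\psi^n$. Then there are $v\in M_K$ and $c_2,\delta>0$ such that, for all large $n$, some $\alpha_n\in\Fix(g_n)$ satisfies
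$$
\lambda_v(\alpha_n,\beta)\geq c_2\deg g_n\qquad\text{and}\qquad[K(\alpha_n):K]\geq\delta\deg g_n.
$$
\end{prop}

\begin{proof}
Since $a$ is periodic, $a\neq\beta$. Choose a coordinate $w$ over $L=K(a)$ in which $a=\infty$ and $\beta=0$. Then $\psi$ is a polynomial over $L$. The $\psi$-orbit of $0$ has unbounded height, and is integral at all but finitely many places, so it is unbounded at some place of $L$. Let $v$ be the place of $K$ below it. Since $\Fix(g_n)$ is Galois-stable, we may suppose that our embedding $\overline K\hookrightarrow\C_v$ induces this place of $L$.

The point $0$ lies in the basin of infinity for $\psi$. Hence there are a closed disc $U=\{|w|_v\leq R\}$, with $R\in|\C_v^\times|_v$, and $c_3>0$, such that
$$
|\psi^n(w)|_v\geq\exp(c_3\deg\psi^n)\qquad(w\in U,\ n\text{ large}).
$$
Since $q(\infty)=0$, we have $|q(w)|_v\ll1/|w|_v$ near infinity. So for large $n$, the map $g_n$ has no pole in $U$, and
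$$
\sup_U|g_n|_v\ll\exp(-c_3\deg\psi^n).
$$
This is eventually less than $R$. By Rouch\'e's theorem, or the Newton polygon when $v$ is finite, $w-g_n(w)$ then has a zero $\alpha_n\in U$. As $|\alpha_n|_v=|g_n(\alpha_n)|_v$, the first inequality follows.

Now apply \eqref{eq:prod} to the Galois orbit of $\alpha_n$, which does not contain $\beta$. Since $h(\alpha_n)\leq c$, we obtain
$$
n_v\lambda_v(\alpha_n,\beta)\leq[K(\alpha_n):K]\,(c+h(\beta)+\log2),
$$
which gives the second inequality.
\end{proof}

\section{Sums of Green functions over preperiodic points}\label{sec:sums}

In this section we fix $u\in\cG^1$, and a sequence $(g_n)$ in $\cG$ with $M_n=\deg g_n\to\infty$ such that $(g_n\circ u)$ begins with $\bm f$. We put $Z_n=Z(g_n,u)$, a divisor of degree $(M_n+1)\deg u$, and fix $y\in\P^1(K)$ lying in none of the $Z_n$. The equilibrium measure of $g_n\circ u$ varies with $n$, but we can make all of our estimates with the single measure attached to $\bm f$.

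\begin{lemma}\label{lem:upper}
For every $v\in M_K$,
$$
\sum_{\alpha\in Z_n}\Gamma_{\bm f,v}(\alpha,y)\leq\lambda_v\big(g_n(u(y)),u(y)\big)+o(M_n).
$$
\end{lemma}

\begin{proof}
Write $H=H_{\bm f,v}$ and $\Phi_n=F_{g_n\circ u}\wedge F_u$. Factoring $\Phi_n$ into linear forms, we find a constant $\kappa_n$ such that, for $x\in\P^1(\C_v)$ represented by $X$,
\begin{align}
\sum_{\alpha\in Z_n}\Gamma_{\bm f,v}(\alpha,x)&=-\log|\Phi_n(X)|_v+(\deg Z_n)H(X)+\kappa_n\notag\\
&=\lambda_v\big(g_n(u(x)),u(x)\big)+\eta_n(x)+\kappa_n,\label{eq:factor}
\end{align}
where
$$
\eta_n(x)=\big(M_n(\deg u)H(X)-\log\|F_{g_n\circ u}(X)\|_v\big)+\big((\deg u)H(X)-\log\|F_u(X)\|_v\big).
$$
The second bracket is bounded. The word for $g_n\circ u$ shares with $\bm f$ an initial segment whose degree tends to infinity. Applying \eqref{eq:H} to $\bm f$ and to any sequence extending this word, we see that the first bracket is $o(M_n)$, uniformly in $x$.

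It remains to bound $\kappa_n$ from above. The left side of \eqref{eq:factor} is at least $\kappa_n-\sup|\eta_n|-\log2$ on $\P^1(\C_v)$, and hence on $\BP(\C_v)$ by continuity. By \eqref{eq:zero} its integral against $\rho_{\bm f,v}$ vanishes. Thus $\kappa_n\leq o(M_n)$, and we conclude by taking $x=y$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $v\in M_K$ and $\varepsilon>0$. There is $T>0$ such that, for all large $n$ and every Galois-stable divisor $B$ with $0\leq B\leq Z_n$,
$$
\sum_{\alpha\in B}\min\big(\Gamma_{\bm f,v}(\alpha,y),T\big)\geq-\varepsilon M_n.
$$
\end{lemma}

\begin{proof}
Put $\varepsilon'=\varepsilon/(2\deg u)$. By \eqref{eq:zero} and monotone convergence, we can choose $T$ so that the continuous function $\chi=\min(\Gamma_{\bm f,v}(\cdot,y),T)$ has integral greater than $-\varepsilon'$. By Theorem~\ref{thm:equi}, there are $D_0$ and $\eta>0$ such that $\chi$ has mean at least $-\varepsilon'$ on every Galois orbit of size at least $D_0$ on which $\hat h_{\bm f}\leq\eta$.

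Let $p_n$ be the longest initial segment common to $\bm f$ and the word for $g_n\circ u$. If $\alpha\in Z_n$, then $p_n(\alpha)$ is preperiodic, so has height at most $c$. By \eqref{eq:canht}, $\hat h_{\bm f}(\alpha)\leq2c/\deg p_n$, which is at most $\eta$ for large $n$. Hence the orbits in $B$ of size at least $D_0$ contribute at least $-\varepsilon'\deg Z_n$ to the sum.

The remaining points have degree less than $D_0$ and height at most $c$, so lie in a finite set independent of $n$. Since $Z_n=u^*\Fix(g_n)$, Lemma~\ref{lem:mult} shows that each has multiplicity $O(\log M_n)$. The sum is therefore at least $-\varepsilon(M_n+1)/2-O(\log M_n)$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose $S\supset S_\cG$, and that $\alpha_n\in Z_n$ is $S$-integral relative to $y$. Then
$$
[K(\alpha_n):K]\,\hat h_{\bm f}(y)\leq\sum_{v\in S}n_v\lambda_v\big(g_n(u(y)),u(y)\big)+o(M_n).
$$
\end{prop}

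\begin{proof}
Let $A_n$ be the Galois orbit of $\alpha_n$. For $v\notin S$ and $\alpha\in A_n$ we have $\Gamma_{\bm f,v}(\alpha,y)=\lambda_v(\alpha,y)=0$. For $v\in S$, Lemma~\ref{lem:lower} with $B=Z_n-A_n$, followed by Lemma~\ref{lem:upper}, gives
$$
\sum_{\alpha\in A_n}\Gamma_{\bm f,v}(\alpha,y)\leq\sum_{\alpha\in Z_n}\Gamma_{\bm f,v}(\alpha,y)+o(M_n)\leq\lambda_v\big(g_n(u(y)),u(y)\big)+o(M_n).
$$
We sum over $v$, and use \eqref{eq:prodG} together with $\hat h_{\bm f}\geq0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:log}}\label{sec:main}

\subsection*{Proof of Theorem~\ref{thm:main}(a)}

Enlarging $S$ only weakens the integrality condition, so we may assume $S\supset S_\cG$. Suppose there are infinitely many distinct points $\alpha_n\in\Fix(g_n)$ which are $S$-integral relative to $\beta$, with
$$
[K(\alpha_n):K]\geq\delta M_n,\qquad M_n=\deg g_n.
$$
Then $M_n\to\infty$. Passing to a subsequence, we may assume that $(g_n)$ begins with $\bm f$ and ends with $\bm b=(f_{j_k})_{k\geq1}$.

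Since $\beta\notin\cE(\cG)$, some final segment $q=q_k$ of $\bm b$ has $|q^{-1}(\beta)|\geq3$. Let $\bm b'=(f_{j_{k+1}},f_{j_{k+2}},\ldots)$. By Lemma~\ref{lem:sing}, we can choose $y\in q^{-1}(\beta)$ which is not singular for $\bm b'$. For large $n$ write $g_n=q\circ p_n$, and set
$$
g_n'=p_n\circ q,\qquad\alpha_n'=p_n(\alpha_n).
$$
Then $\deg g_n'=M_n$, and we have the following.
\begin{enumerate}
\item[(i)] Since $q(\alpha_n')=\alpha_n$, the point $\alpha_n'$ is fixed by $g_n'$, and $K(\alpha_n')=K(\alpha_n)$.
\item[(ii)] The point $\alpha_n'$ is $S$-integral relative to $y$. Indeed, if conjugates of $\alpha_n'$ and $y$ had the same reduction at some $v\notin S$, then so would their images under $q$. These images are a conjugate of $\alpha_n$, and $\beta$.
\item[(iii)] We have $g_n'(y)\neq y$, since $q(g_n'(y))=g_n(\beta)\neq\beta=q(y)$.
\item[(iv)] The sequence $(g_n')$ ends with $\bm b'$. It begins with the sequence $\bm f'$ formed by the word for $q$ followed by $\bm f$. By Lemma~\ref{lem:growth}, $\hat h_{\bm f'}(y)=\hat h_{\bm f}(\beta)/\deg q>0$.
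\end{enumerate}

Let $L=K(y)$, and let $S_L$ be the set of places of $L$ above $S$. We apply Proposition~\ref{prop:key} over $L$ with $u=\mathrm{id}$, and then Proposition~\ref{prop:far} over $L$ with $x=y$. This gives
$$
\frac{\delta M_n}{[L:K]}\,\hat h_{\bm f'}(y)\leq[L(\alpha_n'):L]\,\hat h_{\bm f'}(y)\leq\sum_{v\in S_L}n_v\lambda_v(g_n'(y),y)+o(M_n)=o(M_n),
$$
a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(b) and (c)}

Let $\beta\in\cE(\cG)$, take $q$ and $\psi$ as in Lemma~\ref{lem:E}, and put $g_n=q\circ\psi^n$. The set $A=q^{-1}(\beta)$ consists of periodic points, so it does not contain $\beta$. Choose $S\supset S_\cG$ such that $\beta$ is $S$-integral relative to $A$. Since $g_n^{-1}(\beta)=A$, Lemma~\ref{lem:red}(a) shows that $g_n(\beta)$ is $S$-integral relative to $\beta$. By Lemma~\ref{lem:red}(b), the whole of $\Fix(g_n)$ is $S$-integral relative to $\beta$, for every $n$. Proposition~\ref{prop:near} provides $\delta$-large points of unbounded degree in these divisors. This proves (b).

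For (c), suppose $u(\beta)\in\cE(\cG)$ with $u\in\cG^1$. Then $u(\beta)$ is not preperiodic, and we apply the above to it. By Lemma~\ref{lem:red}, every $Z(g_n,u)=u^*\Fix(g_n)$ is $S$-integral relative to $\beta$, and the union of these divisors is infinite.\qed

\subsection*{Proof of Theorem~\ref{thm:log}}

Suppose $\beta\notin\cO_\cG(\cE(\cG))$. It suffices to consider a sequence $(g_n)$, with $M_n=\deg g_n\to\infty$, which begins with some $\bm f$ and ends with some $\bm b$. By \eqref{eq:cont}, we may replace $\Gamma_{g_n,v}$ by $\Gamma_{\bm f,v}$. By Lemma~\ref{lem:sing}, $\beta$ is not singular for $\bm b$. Thus $\sum_{\alpha\in\Fix(g_n)}\Gamma_{\bm f,v}(\alpha,\beta)$ is at most $o(M_n)$ by Lemma~\ref{lem:upper} and Proposition~\ref{prop:far}, and at least $-o(M_n)$ by Lemma~\ref{lem:lower}.

Now suppose $\beta\in\cO_\cG(\cE(\cG))$. By Lemma~\ref{lem:E}, Proposition~\ref{prop:near} applies, and we take $g_n$, $\alpha_n$, $v$ and $c_2$ from it. The sequence $(g_n)$ begins with the sequence $\bm f$ which repeats $\psi$. Let $T$ be given by Lemma~\ref{lem:lower} with $\varepsilon=c_2/2$. Then for large $n$,
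\begin{align*}
\sum_{\alpha\in\Fix(g_n)}\Gamma_{\bm f,v}(\alpha,\beta)&\geq\Gamma_{\bm f,v}(\alpha_n,\beta)-T+\sum_{\alpha\in\Fix(g_n)}\min\big(\Gamma_{\bm f,v}(\alpha,\beta),T\big)\\
&\geq\frac{c_2}{2}M_n-O(1).
\end{align*}
By \eqref{eq:cont}, the averages in Theorem~\ref{thm:log} do not tend to zero at $v$.\qed

\begin{example}
The degree condition can be verified in semigroups unrelated to algebraic groups. Let $\cG=\langle z^2+2,2z^2+2\rangle$, for which $\cE(\cG)=\{\infty\}$. For each $0\leq j<2^n$, exactly one word $g$ of length $n$ has leading coefficient $2^j$. Suppose $z$ has $2$-adic valuation $-j/(2^n-1)$. Along the word, the valuations of its images stay in $[-1,0]$, so the quadratic term dominates at each step. It follows that the Newton polygon of $g(z)-z$ has a segment from $(1,0)$ to $(2^n,j)$. When $\gcd(j,2^n-1)=1$, the corresponding roots have degree at least $2^n-1$ over $\Q$. By Theorem~\ref{thm:main}(a), for any $S$ and any non-preperiodic algebraic $\beta$, only finitely many of these roots are $S$-integral relative to $\beta$.
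\end{example}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

When the preperiod is unbounded, the targets in Proposition~\ref{prop:far} are preimages of $u(\beta)$. These range over infinitely many number fields, so Roth's theorem does not apply to them. For polynomials we can instead obtain fixed targets by extracting a root of an $S$-unit, as in classical applications of Ridout's theorem \cite{R}. Let $\cO_S$ be the ring of $S$-integers of $K$.

\begin{lemma}\label{lem:Ridout}
Let $f\in K[z]$ have degree $r\geq2$. There are $\gamma_0\in K$ and $C>0$, depending only on $f$, $K$ and $S$, such that
$$
h(x)\leq2r\,h(\gamma)+C
$$
whenever $x,\gamma\in\cO_S$, $\gamma\neq\gamma_0$ and $f(x)-\gamma\in\cO_S^\times$.
\end{lemma}

\begin{proof}
We may enlarge $S$, divide by the leading coefficient of $f$, and translate $x$ and $\gamma$. We can therefore assume that $f(z)=z^r+R(z)$, with $\deg R\leq r-2$ and $R(0)=0$, and we take $\gamma_0=0$. Since $\cO_S^\times$ is finitely generated, we can write
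\begin{equation}\label{eq:unit}
x^r+R(x)-\gamma=b\,w^r,
\end{equation}
where $w\in\cO_S^\times$ and $b$ lies in a fixed finite subset of $\cO_S^\times$. Put $t=x/w\in\cO_S$ and $m=\gamma-R(x)$, so that $t^r-b=m/w^r$.

If $m=0$, then $R$ is non-constant because $\gamma\neq0$, and so $h(x)\leq h(\gamma)+O(1)$. Suppose $m\neq0$, and let $\Delta$ consist of $\infty$ and the $r$-th roots of $b$. Then $t\notin\Delta$, and
$$
\sum_{z\in\Delta}\lambda_v(t,z)=(r+1)\log^+|t|_v-\log|m|_v+r\log|w|_v+O(1).
$$
We sum this over $v\in S$ with weights $n_v$. The terms involving $w$ cancel, and
$$
\sum_{v\in S}n_v\log|m|_v\leq h(m)\leq(r-2)h(x)+h(\gamma)+O(1).
$$
Hence Theorem~\ref{thm:Roth} with $\varepsilon=1/2$ gives
\begin{equation}\label{eq:tupper}
\left(r-\tfrac32\right)h(t)\leq(r-2)h(x)+h(\gamma)+O(1).
\end{equation}

On the other hand, $h(t)=\sum_{v\in S}n_v\log\mu_v$, where $\mu_v=\max(|x|_v,|w|_v)$. If $\mu_v\geq1$, then $\log\mu_v\geq\log^+|x|_v$. If $\mu_v<1$, then $\log^+|x|_v=0$, and \eqref{eq:unit} with $R(0)=0$ gives $|\gamma|_v\ll\mu_v$. In both cases
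$$
\log\mu_v\geq\log^+|x|_v-\log^+|1/\gamma|_v-O(1).
$$
Thus $h(t)\geq h(x)-h(\gamma)-O(1)$. Substituting this in \eqref{eq:tupper} yields $h(x)\leq(2r-1)h(\gamma)+O(1)$.
\end{proof}

For the finiteness statements below we may assume $S\supset S_\cG$. Each $f_i$ then has coefficients in $\cO_S$.

\subsection*{Proof of part (a)}

Suppose $\Fix(g)$ is $S$-integral relative to $\beta$. Since $\infty\in\Fix(g)$, we have $\beta\in\cO_S$, and by Lemma~\ref{lem:red}(b), $g(\beta)-\beta\in\cO_S^\times$. Write $g=f_i\circ p$ with $p\in\cG^1$.

Assume first that $h(\beta)\geq2c+1$, and that $\beta$ is none of the values $\gamma_0$ attached to the generators. By \eqref{eq:ht}, and Lemma~\ref{lem:Ridout} with $x=p(\beta)$ and $\gamma=\beta$,
$$
\tfrac12h(\beta)\deg p\leq h(p(\beta))\leq2d\,h(\beta)+C.
$$
So $\deg g\leq d(4d+2C)$, independently of $\beta$.

Only finitely many $\beta\in K$ remain, and we treat them one at a time. Since $\beta\notin\cE(\cG)$, there is $k$ such that $|q^{-1}(\beta)|\geq3$ for every word $q$ of length $k$. If $\deg g$ is large, we can write $g=q\circ p$ with $q$ of length $k$. By Lemma~\ref{lem:red}(a), $p(\beta)$ is $S$-integral relative to $q^{-1}(\beta)$. Siegel's theorem then bounds $h(p(\beta))$, and Lemma~\ref{lem:growth} bounds $\deg p$.\qed

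\subsection*{Proof of part (b)}

If $\cO_\cG(\beta)$ meets $\cE(\cG)$, the proof of Theorem~\ref{thm:main}(c) shows that the union is infinite for some $S$. Suppose then that $\cO_\cG(\beta)\cap\cE(\cG)=\emptyset$, and that $Z(g,u)$ is $S$-integral relative to $\beta$. By Lemma~\ref{lem:red}, $\Fix(g)$ is $S$-integral relative to $u(\beta)$, which is neither preperiodic nor in $\cE(\cG)$. By part (a), there are finitely many possibilities for $g$.

Fix one of them, and let $\Delta$ be the support of $\Fix(g)$. It contains $\infty$ and a finite point, so $|\Delta|\geq2$. We must show that only finitely many sets $u^{-1}(\Delta)$ occur. If $|\Delta|\geq3$, then Siegel's theorem and Lemma~\ref{lem:growth} leave finitely many $u$.

If $|\Delta|=2$, write $u=q\circ u'$, where $q$ is the longest final segment of the word for $u$ such that $\Delta'=q^{-1}(\Delta)$ has two points. Either $\Delta'=\Delta$, or $\Delta'$ consists of totally ramified points of a generator. So there are finitely many possibilities for $\Delta'$. If $u'$ is not the identity, then $u'=f_i\circ u''$ with $|f_i^{-1}(\Delta')|\geq3$, and $u''(\beta)$ is $S$-integral relative to $f_i^{-1}(\Delta')$. As before, this leaves finitely many $u''$. Hence there are finitely many $u'$, and so finitely many sets $u^{-1}(\Delta)=(u')^{-1}(\Delta')$. This completes the proof of Theorem~\ref{thm:poly}.\qed

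\end{document}
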